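\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\NM}{\mathbb{N}}
\newcommand{\alg}{\mathfrak{g}}
\newcommand{\Mt}{\mathcal{M}}
\newcommand{\Id}{\mathrm{Id}}

\title{A short proof of the abstract KAM theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Garay's abstract KAM theorem gives normal forms for group actions on Arnold spaces under a Bruno condition. We derive it from a single inductive inequality, using fewer hypotheses and obtaining a faster rate of convergence.
\end{abstract}

\maketitle

\section*{Introduction}

Since Kolmogorov and Arnold, small denominators have usually been overcome by a Newton iteration on shrinking domains~\cite{Arnold,Kolmogorov}. Zehnder expressed this method as an implicit function theorem~\cite{Zehnder}. Garay expressed it as a theorem on group actions, in which the linearised problem is only solved up to a cutoff~\cite[Theorem 5.5]{Garay}. The aim of this note is to give a short proof of Garay's theorem.

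The original argument fixes a sequence of radii in advance and propagates three coupled estimates along it. It also needs a regularisation of the sequence of small denominators, a cutoff lemma and a separate theorem on infinite products. Garay and van Straten later treated such iterations by comparison with scalar models~\cite{Functors,Fixed}. When a cutoff is present, the model mixes a linear and a quadratic term, and their fixed point theorem for this case imposes an additional condition on the Bruno sequences~\cite[\S 3]{Fixed}.

Two remarks allow us to do without all of this. The first is algebraic. In Garay's theorem the infinitesimal action takes its values in a complement of the transversal. The component of a perturbation along the transversal is therefore never modified, and it can be added to the base point once and for all.

The second is analytic. The error made by the $n$-th quasi-inverse carries a factor $(s/t)^{2^n}$, so it vanishes to order $2^n$ as the radius $s$ tends to zero. The other errors are quadratic. Hence the order of the remainder $y_n$ essentially doubles at each step, and the proof reduces to the inequality
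$$|y_n|_s\leq (s/\tau_n)^{\lambda_n}\quad\text{for all } s\leq\tau_n,$$
with $\lambda_n$ comparable to $2^n$. Whatever constant appears in a step is absorbed by dividing $\tau_n$ by a root of that constant, of degree comparable to $2^n$. Bruno's condition keeps the radii away from zero. As the inequality holds at all small radii at once, it also gives the required bounds on the generators and the convergence of their exponentials.

Doubling the order while the radius pays for the small denominators is Bruno's method for germs of vector fields~\cite{Bruno}; see also~\cite[\S 4]{SV}. For an exact inverse, the growth of the order along the Lie iteration is used in~\cite{Stein}. The closest abstract result is the contraction theorem of~\cite[\S 2]{Fixed}, where the factor $(s/t)^{2^n}$ is motivated by the order of vanishing and is required of the whole iteration step. Here only the linear error has this factor, and we read it in the opposite direction, as a bound on the order.

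We use no result of~\cite{Garay}. The proof ends with Section~\ref{S:proof}. The last section is a complement, showing that the second remark still applies when the first one does not.

\section{Scaled vector spaces}

The definitions in this section and the next are those of~\cite{Garay}.

\begin{definition}
A scaled vector space is a family of Banach spaces $(E_s,|\cdot|_s)$, $0<s<S$, with $E_t\subset E_s$ and $|x|_s\leq|x|_t$ for $s<t$.
\end{definition}

We write $E$ for the union of the $E_s$. The subspace $E^{(\mu)}$ consists of the vectors with $|x|_s=O(s^\mu)$ as $s\to0$. A \emph{morphism} $E\to E'$ is a linear map sending each $E_t$ continuously into some $E'_s$.

A linear map $u:E_\tau\to E'$, extended compatibly to the $E_t$ with $t\leq \tau$, is a \emph{$k$-bounded $\tau$-morphism} if, for some $C$,
$$|ux|_s\leq \frac{C}{(t-s)^k}\,|x|_t,\qquad s<t\leq\tau,\quad x\in E_t .$$
If $C$ is the best constant, one puts $N^k_\tau(u)=C/e$. The norms $N^k_\tau$ increase with $\tau$ and provide the scale on spaces of $k$-bounded morphisms. For $k=1$ we prefer the normalisation
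$$\|u\|_\tau:=eC=e^2N^1_\tau(u).$$

The following estimate is classical; compare~\cite{Ovsyannikov} and~\cite[Proposition 2.4]{Garay}.

\begin{proposition}\label{P:exp}
Let $u$ be a $1$-bounded $t$-morphism from $E$ to itself. Take $s<t$, $x\in E_t$ and put $\nu=\|u\|_t/(t-s)$. Then $|ux|_s\leq\nu|x|_t$. If $\nu\leq1/2$, the series $e^ux=\sum_{i\geq0}u^ix/i!$ converges in $E_s$ and
$$|(e^u-\Id)x|_s\leq2\nu|x|_t,\qquad |(e^u-\Id-u)x|_s\leq2\nu^2|x|_t .$$
\end{proposition}

\begin{proof}
Apply $u$ on each of $i$ equal subintervals of $[s,t]$. Since $i^i\leq e^i\,i!$, we get
$$|u^ix|_s\leq(i\nu/e)^i|x|_t\leq i!\,\nu^i|x|_t.$$
It remains to sum a geometric series.
\end{proof}

\section{Arnold spaces}

\begin{definition}
An Arnold space $E_\bullet$ is a directed system of scaled vector spaces $E_n$, $n\in\NM\cup\{\infty\}$, whose restriction maps $E_n\to E_{n'}$, $n<n'$, do not increase any of the norms $|\cdot|_s$.
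\end{definition}

The restriction to $E_\infty$ is denoted by $r$. The other restrictions are left implicit. For instance, $a\in E_0$ also denotes its image in $E_n$, and $e^{u_1}e^{u_0}$ has a restriction between its two factors.

A \emph{subspace} $G_\bullet$ is a family of subspaces $G_n\subset E_n$ preserved by the restrictions. It is \emph{closed} if each $G_{n,s}:=G_n\cap E_{n,s}$ is closed in $E_{n,s}$. An \emph{$m$-bounded splitting} $M_\bullet=F_\bullet\oplus G_\bullet$ is a decomposition into closed subspaces whose projections $\pi_F,\pi_G$ satisfy $N^m_\tau\leq1$ at all levels $n$, for some $\tau$. Morphisms are given level by level and need not commute with restrictions.

A sequence $p_n\geq1$ is \emph{tamed} if it satisfies Bruno's condition
$$\sum_{n\geq0}2^{-n}\log p_n<\infty .$$
We shall not need it to be monotone. A morphism $u_\bullet=(u_n)$ is \emph{$k$-tamed} if, for some $\tau$, the numbers $N^k_\tau(u_n)$ are bounded by a tamed sequence. These morphisms form the space $\Mt^k$.

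Let $\alg_n$ be vector spaces of $1$-bounded morphisms of $E_n$, and let $\rho_n:\alg_n\to G_n$ be linear maps. A \emph{right quasi-inverse} of $\rho$ is a morphism $j:G_\bullet\to\alg_\bullet$ such that $y-\rho_nj_ny$ lies in the $n$-th term of the harmonic filtration of~\cite[\S 5]{Garay}, at each radius where it is defined. Written out, a $k$-tamed right quasi-inverse is as follows.

\begin{definition}\label{D:quasi}
Linear maps $j_n:G_n\to\alg_n$ form a $k$-tamed right quasi-inverse of $\rho$ if there are $\tau>0$, $d\geq0$ and a tamed sequence $(p_n)$ with the following property. For all $n\in\NM$, $s<t<t'\leq\tau$ and $y\in G_{n,t'}$,
\begin{align}
\|j_ny\|_t&\leq\frac{p_n}{(t'-t)^k}\,|y|_{t'},\label{E:tame}\\
|\gamma|_s&\leq\frac1{(t-s)^d}\Big(\frac st\Big)^{2^n}|\gamma|_t,\qquad\text{where }\gamma=y-\rho_nj_ny.\label{E:cut}
\end{align}
\end{definition}

\section{The abstract KAM theorem}

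\begin{theorem}[{\cite[Theorem 5.5]{Garay}}]\label{T:KAM}
Let $E_\bullet$ be an Arnold space and $M_\bullet\subset E_\bullet^{(\mu)}$ a closed subspace with an $m$-bounded splitting $M_\bullet=F_\bullet\oplus G_\bullet$. Let $a\in E_0$, and let $\alg_\bullet\subset\Mt^1(E_\bullet)^{(2)}$ be a vector subspace which preserves $G_\bullet$ and defines linear maps
$$\rho(\alpha):\alg_\bullet\to G_\bullet,\quad u\mapsto u(a+\alpha),\qquad\alpha\in F_\bullet .$$
Suppose that, for some $k,l\geq0$:
\begin{enumerate}[{\rm A)}]
\item each $\rho(\alpha)$ has a $k$-tamed right quasi-inverse $j(\alpha)$;
\item the map $\alpha\mapsto j(\alpha)$ is $l$-tamed on a ball of $F_\bullet$;
\item $\mu>2k+l+m+2$.
\end{enumerate}
Then for every $b\in M_0$ there is a $1$-tamed morphism $u_\bullet$ of $E_\bullet$ such that:
\begin{enumerate}[{\rm i)}]
\item $u_n\in\alg_n$ for all $n$;
\item $N^1_s(u_n)<s^{k+l+m+2}\,e^{-2^n}$ for all $n\geq0$ and all $s$ below a threshold independent of $n$;
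\item the maps $r\,e^{u_n}\cdots e^{u_0}$ converge to a morphism $g:E_0\to E_\infty$, and $g(a+b)=r(a)\pmod{F_\infty}$.
\end{enumerate}
\end{theorem}

In~\cite{Garay}, assertion ii) has $e^{-A^n}$ with $A\in\,]1,2[$ in place of $e^{-2^n}$, which is weaker. Condition B) asks for a uniform bound on $N^k_s(j_n(\alpha))$ when $|\alpha|_t\leq(t-s)^l/p'_n$, for some tamed sequence $(p'_n)$. We shall use neither this condition nor the bound on the projections. The theorem follows from a statement in which there is no transversal.

\begin{theorem}\label{T:orbit}
Let $G_\bullet$ be a closed subspace of an Arnold space $E_\bullet$ and let $a\in E_0$. Let $\alg_n$ be vector spaces of $1$-bounded morphisms of $E_n$ with $\alg_na\subset G_n$ and $\alg_nG_n\subset G_n$. Suppose that $u\mapsto ua$ has a $k$-tamed right quasi-inverse, and let $y\in G_0\cap E_0^{(\mu)}$ with $\mu>2k+2$.

Then there are $N\in\NM$, $\sigma\in\,]0,1]$ and $u_n\in\alg_n$, with $u_n=0$ for $n<N$, such that
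\begin{equation}\label{E:size}
\|u_n\|_s\leq s\,(s/\sigma)^{k+1+\theta_n},\qquad\theta_n:=(\mu-2k-2)\,2^{n-N},
\end{equation}
for $s\leq\sigma$ and $n\geq N$. For each $s<\sigma$, the maps $r\,e^{u_n}\cdots e^{u_0}$ converge in operator norm from $E_{0,s}$ to $E_{\infty,s/2}$. Their limit $g$ satisfies $g(a+y)=r(a)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{T:KAM} from Theorem~\ref{T:orbit}]
Write $b=\alpha+y$ with $\alpha\in F_0$ and $y\in G_0\subset E_0^{(\mu)}$. The restrictions of $\alpha$ define an element of $F_\bullet$. Since $\rho(\alpha)$ takes its values in $G_\bullet$, condition A) allows us to apply Theorem~\ref{T:orbit} at the point $a+\alpha$. We obtain $g(a+b)=r(a)+r(\alpha)$, hence i) and iii).

Put $\eta=\mu-2k-l-m-2>0$. Then $\theta_n\geq l+m+\eta2^{n-N}$, so for $s\leq\sigma$ and $n\geq N$,
\begin{equation}\label{E:rate}
\|u_n\|_s\leq s\Big(\frac s\sigma\Big)^{k+l+m+1+\eta2^{n-N}}\leq s^{k+l+m+2}\left(\frac{(s/\sigma)^\eta}{\sigma^{k+l+m+1}}\right)^{2^{n-N}}.
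\end{equation}
For small $s$, the fraction in the last bracket is less than $e^{-2^N}$. This gives ii). In particular $u_\bullet$, completed by $u_\infty=0$, is $1$-tamed.
\end{proof}

\section{Proof of the abstract KAM theorem}\label{S:proof}

It remains to prove Theorem~\ref{T:orbit}. Let $\tau,d,(p_n)$ be as in Definition~\ref{D:quasi}. Decreasing $\tau$, we may assume that $\tau\leq1$ and $a\in E_{0,\tau}$. Put $c=1+|a|_\tau$.

\subsection*{The iterative process}
Fix $N$ with $2^N\geq2\mu$; note that $N\geq3$. Put $u_n=0$ for $n<N$. Starting from $y_N=y$, define
$$u_n=-j_ny_n,\qquad y_{n+1}=e^{u_n}(a+y_n)-a .$$
Then $y_{n+1}=\gamma_n+Q_n$, where
$$\gamma_n=y_n+u_na,\qquad Q_n=(e^{u_n}-\Id)\,y_n+(e^{u_n}-\Id-u_n)\,a .$$
All the terms of these series lie in $G_n$, which is closed. So $y_{n+1}$ lies in $G_n$ at any radius where they converge, and we restrict it to $G_{n+1}$.

\subsection*{Initialisation of the induction}
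For $n\geq N$, set $\lambda_n=2k+2+\theta_n$. We have
$$\lambda_N=\mu,\qquad\lambda_{n+1}=2(\lambda_n-k-1),\qquad\lambda_n\leq\mu2^{n-N}\leq2^{n-1}.$$
We shall construct decreasing radii $\tau_n\leq\tau$ such that $y_n\in G_{n,\tau_n}$ and
\begin{equation}\tag{$H_n$}
|y_n|_s\leq(s/\tau_n)^{\lambda_n}\quad\text{for all }s\leq\tau_n .
\end{equation}
As $y\in E_0^{(\mu)}$, any small enough $\tau_N$ satisfies $(H_N)$. Assume now $(H_n)$, and write
$$z=\frac s{\tau_n},\qquad q=q_n=1+2^{-n},\qquad D=\frac{2^{n+1}}{\tau_n},\qquad B=p_nD^{k+1}.$$
Note that $B,D\geq1$, $q^{2^n}\leq e$ and $q^4\leq2$.

\subsection*{Estimate for $u_n$}
Let $q^2s\leq\tau_n$. Since $2\lambda_n\leq2^n$, the hypothesis $(H_n)$ gives $|y_n|_{q^2s}\leq e\,z^{\lambda_n}$. The gaps $q^2s-qs$ and $qs-s$ are both at least $2^{-n}s\geq z/D$. Thus \eqref{E:tame} yields
\begin{equation}\label{E:u}
\nu_n(s):=\frac{\|u_n\|_{qs}}{qs-s}\leq p_n\Big(\frac Dz\Big)^{k+1}e\,z^{\lambda_n}=eB\,z^{\lambda_n-k-1}.
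\end{equation}

\subsection*{Estimate for $Q_n$}
If moreover $\nu_n(s)\leq1/2$, Proposition~\ref{P:exp} applies between the radii $qs$ and $s$. It gives
\begin{equation}\label{E:Q}
|Q_n|_s\leq2\nu_n(s)\,|y_n|_{qs}+2\nu_n(s)^2|a|_\tau\leq2e^2c\,B^2z^{\lambda_{n+1}}.
\end{equation}

\subsection*{Estimate for $\gamma_n$}
At the single radius $t=\tau_n/q^2$, we use the crude bound
$$|\gamma_n|_t\leq|y_n|_t+\nu_n(t)|a|_\tau\leq ecB.$$
For $q^3s\leq\tau_n$, we have $t-s\geq2^{-n}\tau_n/q^3\geq1/D$ and $(s/t)^{2^n}\leq e^2z^{2^n}$. Since $2^n\geq\lambda_{n+1}$, the inequality \eqref{E:cut} gives
\begin{equation}\label{E:gamma}
|\gamma_n|_s\leq e^3c\,BD^d\,z^{2^n}\leq e^3c\,BD^d\,z^{\lambda_{n+1}}.
\end{equation}

\subsection*{Choice of the radii}
Define
$$R_n=35\,c\,B^2D^d,\qquad\tau_{n+1}=\tau_n\,R_n^{-1/\theta_n}.$$
This choice absorbs the constant $R_n$ into the radius:
\begin{equation}\label{E:absorb}
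R_nz^\lambda\leq(s/\tau_{n+1})^\lambda\quad\text{for every }\lambda\geq\theta_n .
\end{equation}
As $R_n\geq e^3$ and $\theta_n\leq2^{n-1}$, we have $q^6\tau_{n+1}\leq\tau_n$. So \eqref{E:u} and \eqref{E:gamma} hold for all $s\leq\tau_{n+1}$. For such $s$, \eqref{E:u} and \eqref{E:absorb} give
\begin{equation}\label{E:nu}
2\nu_n(s)\leq(s/\tau_{n+1})^{\lambda_n-k-1}\leq1,
\end{equation}
and hence \eqref{E:Q} holds too. Since $2e^2+e^3<35$, we conclude that
$$|y_{n+1}|_s\leq|\gamma_n|_s+|Q_n|_s\leq R_nz^{\lambda_{n+1}}\leq(s/\tau_{n+1})^{\lambda_{n+1}}.$$
This is $(H_{n+1})$.

Let us check that the radii have a positive limit. Put $x_n=\log(1/\tau_n)\geq0$. There is a constant $K$, independent of $n$, with $\log R_n\leq K(1+n+\log p_n+x_n)$. Therefore
$$1+x_{n+1}\leq(1+x_n)\Big(1+K\,\frac{1+n+\log p_n}{\theta_n}\Big).$$
As $\theta_n$ is a constant multiple of $2^n$, the product of the last factors converges by Bruno's condition. So $(x_n)$ is bounded, and $\tau_n$ decreases to some $\sigma>0$. The estimate \eqref{E:size} now follows from \eqref{E:nu}, because $\|u_n\|_s\leq\|u_n\|_{qs}\leq s\,\nu_n(s)$.

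\subsection*{Convergence of the infinite product}
Fix $s<\sigma$ and put $s_N=s$, $s_{n+1}=s_n/q_n$. Since $N\geq3$, all the $s_n$ exceed $s/2$. By \eqref{E:nu} and Proposition~\ref{P:exp}, the map
$$e^{u_n}-\Id:E_{n,s_n}\to E_{n,s_{n+1}}$$
has norm at most $\delta_n=(s/\sigma)^{\theta_n}$, and $\sum\delta_n<\infty$. Thus the maps
$$g_n=e^{u_n}\cdots e^{u_0}:E_{0,s}\to E_{n,s_{n+1}}$$
have norms at most $C=\prod_{n\geq N}(1+\delta_n)$. It follows that
$$rg_n-rg_{n-1}=r\,(e^{u_n}-\Id)\,g_{n-1}$$
has norm at most $C\delta_n$ from $E_{0,s}$ to $E_{\infty,s/2}$. Hence $rg_n$ converges to some $g$. These limits agree for different values of $s$ and define a morphism.

Finally $rg_n(a+y)=r(a)+r(y_{n+1})$, and $|y_{n+1}|_{s/2}\leq(s/\sigma)^{\lambda_{n+1}}$ tends to zero. Therefore $g(a+y)=r(a)$. Theorems~\ref{T:orbit} and~\ref{T:KAM} are proved.\qed

\section{Motion along the transversal}

The inclusion $\alg_\bullet(a+F_\bullet)\subset G_\bullet$ is part of Garay's statement, and it is used in the definition of his iteration. If it is dropped, the $F$-component changes at each step. This component need not tend to zero, so we ask for quasi-inverses on a ball whose size, unlike in B), does not decrease with $n$.

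\begin{theorem}
In Theorem~\ref{T:KAM}, assume only that $\alg_na\subset M_n$ and $\alg_nM_n\subset M_n$, and put $\rho(\alpha)u=\pi_G\,u(a+\alpha)$. Keep {\rm C)}, and replace {\rm A)} and {\rm B)} by the following condition.

There are $\tau,\varepsilon>0$, $d\geq0$ and a tamed sequence $(p_n)$ such that, whenever $t_0\leq\tau$ and $\alpha\in F_{n,t_0}$ satisfies $|\alpha|_{t_0}\leq\varepsilon t_0^l$, some linear map $j_n(\alpha)$ satisfies \eqref{E:tame} and \eqref{E:cut} for $\rho(\alpha)$ and all $t'\leq t_0$.

Then the conclusions of Theorem~\ref{T:KAM} hold.
\end{theorem}

\begin{proof}
We keep the notation of Section~\ref{S:proof}, except that now
$$\theta_n=(\mu-2k-l-m-2)\,2^{n-N},\qquad\lambda_n=2k+l+m+2+\theta_n .$$
Thus $\lambda_N=\mu$, $\lambda_n\leq2^{n-1}$ and $\lambda_{n+1}\leq2\lambda_n-2k-2-m$.

Start from $\alpha_N=\pi_Fb$ and $y_N=\pi_Gb$. Put $a_n=a+\alpha_n$ and $u_n=-j_n(\alpha_n)y_n$, and define $Q_n$ with $a_n$ in place of $a$. Then $e^{u_n}(a_n+y_n)=a_{n+1}+y_{n+1}$, where
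\begin{gather*}
y_{n+1}=\gamma_n+\pi_GQ_n,\qquad\gamma_n=y_n+\pi_Gu_na_n,\\
\alpha_{n+1}=\alpha_n+\pi_F(u_na_n+Q_n).
\end{gather*}
We add to $(H_n)$ the requirement $|\alpha_n|_s\leq\varepsilon(1-2^{-n})s^l$ for $s\leq\tau_n$. It holds for $n=N$ if $\tau_N$ is small, since $\mu>l$. It ensures that $j_n(\alpha_n)$ is available with $t_0=\tau_n$, and that $|a_n|_{\tau_n}\leq|a|_\tau+\varepsilon$.

Write $X\lesssim Y$ if $X\leq K(p_nD)^KY$ for some $K$ independent of $n$ and $s$. Either projection $\pi$ satisfies $|\pi x|_s\lesssim z^{-m}|x|_{qs}$. For $q^3s\leq\tau_n$, the estimate \eqref{E:u}, whose proof is unchanged, gives
$$\nu_n(s)+\nu_n(qs)\lesssim z^{\lambda_n-k-1},\qquad|\pi u_na_n|_s\lesssim z^{\lambda_n-k-1-m}.$$
In particular $|\gamma_n|_t\lesssim1$ at $t=\tau_n/q^3$. Now let $q^4s\leq\tau_n$. Then $t-s\geq1/D$, so \eqref{E:cut} gives $|\gamma_n|_s\lesssim z^{2^n}$. If $\nu_n(qs)\leq1/2$, Proposition~\ref{P:exp} gives $|Q_n|_{qs}\lesssim z^{2\lambda_n-2k-2}$, hence $|\pi Q_n|_s\lesssim z^{\lambda_{n+1}}$. Both $\lambda_{n+1}$ and $\lambda_n-k-1-m$ are at least $l+\theta_n$, so in that case
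$$|y_{n+1}|_s\lesssim z^{\lambda_{n+1}},\qquad|\alpha_{n+1}-\alpha_n|_s\lesssim\varepsilon\,2^{-n-1}s^lz^{\theta_n}.$$

Take $R_n=2K(p_nD)^K$, with one $K\geq35$ valid in all these estimates, and put $\tau_{n+1}=\tau_nR_n^{-1/\theta_n}$. As before $q^6\tau_{n+1}\leq\tau_n$. For $s\leq\tau_{n+1}$, the inequality \eqref{E:absorb} gives \eqref{E:nu} and $\nu_n(qs)\leq1/2$, and then both parts of the induction hypothesis at rank $n+1$.

The positivity of $\sigma=\lim\tau_n$ and the convergence of the product follow exactly as in Section~\ref{S:proof}. The estimate \eqref{E:nu} gives \eqref{E:rate}, hence ii). Finally $g(a+b)-r(a)$ is the limit of the $r(\alpha_n)$, and it lies in $F_\infty$ because this subspace is closed.
\end{proof}

\end{document}
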